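\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{Construction of Lyapunov functions for networks of iISS systems:\\ an exact small-gain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address two questions about networks of finitely many integral input-to-state stable (iISS) systems, each of which may be infinite-dimensional. The first is which dissipation inequalities of the subsystems force the network to be strongly iISS. For uniformly continuous decay rates we prove that one algebraic inequality is necessary and sufficient. It involves no gain margin and no separate growth restriction on the couplings. For arbitrary decay rates of class $\K$ we prove that the matrix small-gain condition is sufficient by itself. The second question is how to obtain a Lyapunov function for the network. We construct one whenever either condition holds, although there may be no sum or maximum of rescaled Lyapunov functions of the subsystems which does the job. A ring of bilinear reaction-diffusion equations illustrates the results.
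\end{abstract}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son89} owes much of its usefulness to small-gain theorems, which deduce stability of a network from estimates for its components \cite{JTP94,DRW07,DRW10}. Components with saturated dissipation or with bilinear terms usually fail to be ISS, since a large constant input drives their state to infinity. They are described by integral input-to-state stability (iISS) \cite{Son98,ASW00}. Many of them are also ISS for inputs below a threshold, and the combination of these two properties is called strong iISS \cite{CAI14a}.

For such components the small-gain problem starts from inequalities
\begin{equation}\label{eq:intro}
\dot V_i\le-\alpha_i(V_i)+\sum_{j\ne i}\sigma_{ij}(V_j)+\kappa(\|u\|),\qquad i=1,\dots,n,
\end{equation}
in which the decay rates $\alpha_i$ may be bounded. Loops of two finite-dimensional systems were treated in \cite{Ito06,AnA07,ItJ09}, and inequalities with cross terms between states and inputs in \cite{ItK17}. Cascades preserve strong iISS \cite{CAI14b}. For general $n$, a reduction to a cooperative comparison system was given in \cite{RKW10}, and the failure of max-type Lyapunov functions was explained in \cite{IDW12}.

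The work closest to ours is that of Ito, Jiang, Dashkovskiy and R\"uffer \cite{IJDR13,IJDR12}, who construct sum-type Lyapunov functions under cyclic small-gain conditions. Matrix-type conditions are known to be necessary \cite{Ito12,IJDR12}. They are equivalent to the cyclic ones when the couplings are aggregated by a maximum, but a sum has first to be distributed among the cycles, and this loses information. The constructions also use a gain margin, and a growth restriction of the type
\begin{equation}\label{eq:growth}
\text{for each $j$, either $\alpha_j$ is unbounded or all the $\sigma_{ij}$ are bounded.}
\end{equation}

In infinite dimensions, ISS small-gain theorems are available for finite networks \cite{DaM13} and for infinite ones \cite{MKG21,Kaw25}. For iISS, Mironchenko and Ito \cite{MiI15} proved a theorem for two subsystems and applied it to parabolic equations. It requires a constant margin $c>1$, and it imposes \eqref{eq:growth} on the subsystems which receive an external input. This is still the version presented in \cite{MiP20,Mir23}.

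The main goal of this paper is to determine exactly when \eqref{eq:intro} implies strong iISS. Suppose that the $\alpha_i$ are uniformly continuous, as are all linear functions and all bounded functions of class $\K$. We prove that \emph{every network satisfying \eqref{eq:intro} is strongly iISS if and only if}
\begin{equation}\label{eq:introSG}
\inf_{|s|\ge r}\ \max_{i}\Big\{\alpha_i(s_i)-\sum_{j\ne i}\sigma_{ij}(s_j)\Big\}>0\qquad\text{for all }r>0 .
\end{equation}
Here $s$ ranges over $\R^n_+$, and the limit of the left-hand side as $r\to\infty$ is the exact threshold for $\kappa(\|u\|)$. The number of subsystems and the graph are arbitrary, and the sum may be replaced by a maximum. Uniform continuity cannot be omitted. Without it we still prove that the matrix small-gain condition, with any nonlinear margin and without \eqref{eq:growth}, implies strong iISS. This contains the stability assertions of the small-gain theorem in \cite{MiI15}. As far as we know, both sufficiency results are new even for ordinary differential equations.

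Two difficulties have to be overcome. First, \eqref{eq:introSG} provides only one decreasing component at each point, so the remaining components might escape in finite time. Second, once \eqref{eq:growth} is dropped, there may be no Lyapunov function of sum type or of max type, and the constructions cited above cannot be adapted. We use instead truncated distances to sets generated by solutions of an ordinary differential equation in $\R^n$.

Section~\ref{sec:problem} fixes the setting. In Section~\ref{sec:small} we analyze the auxiliary equation and obtain ISS for small inputs, and in Section~\ref{sec:lyap} we build the iISS Lyapunov function. These results are combined into the small-gain theorem in Section~\ref{sec:main}. Section~\ref{sec:sum} shows that under \eqref{eq:growth} the matrix condition with a constant margin yields a sum-type function. Section~\ref{sec:examples} contains a parabolic example and a counterexample, and Section~\ref{sec:conc} concludes the paper.

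\subsection*{Notation}
Let $\R_+=[0,\infty)$. Vectors in $\R^n$ are ordered componentwise, $|s|=\max_i|s_i|$, and $\one=(1,\dots,1)$. The positive part of a number or a vector $s$ is $s^+$. For $J\subset\{1,\dots,n\}$, the vector $s_J$ agrees with $s$ on $J$ and vanishes on the complement $J^c$. The upper right Dini derivative is $D^+$.

The class $\PD$ consists of the continuous functions $\R_+\to\R_+$ which vanish exactly at zero. Its strictly increasing members form $\K$, and the unbounded members of $\K$ form $\Kinf$. A continuous function $\beta:\R_+^2\to\R_+$ is in $\KL$ if $\beta(\cdot,t)\in\K$ for $t\ge0$ and $\beta(r,\cdot)$ decreases strictly to zero for $r>0$. For nondecreasing $g$ we write $g(\infty)=\lim_{r\to\infty}g(r)$. For $\alpha\in\K$ we set $\alpha^\ominus(r)=\alpha^{-1}(r)$ if $r<\alpha(\infty)$, and $\alpha^\ominus(r)=\infty$ otherwise.

\section{Problem formulation}\label{sec:problem}

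Consider the network
\begin{equation}\label{eq:sys}
\dot x_i(t)=A_ix_i(t)+f_i(x(t),u(t)),\qquad i=1,\dots,n,
\end{equation}
where $A_i$ generates a strongly continuous semigroup on a Banach space $X_i$. The space $X=X_1\times\dots\times X_n$ carries the norm $\|x\|_X=\max_i\|x_i\|_{X_i}$. Inputs are continuous functions from $\R_+$ to a Banach space $U$, and $\|u\|_\infty=\sup_t\|u(t)\|_U$. By a solution we mean a noncontinuable mild solution.

\begin{assumption}\label{ass:sol}
Every initial state and every input admit a solution. A solution whose interval of existence is bounded is unbounded.
\end{assumption}

This holds if the $f_i$ are Lipschitz continuous on bounded subsets of $X\times U$. It also holds for ordinary differential equations with a continuous right-hand side. We do not need uniqueness: the estimates below are required of all solutions, and they include the assertion that these solutions exist on $\R_+$.

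\begin{definition}
System \eqref{eq:sys} is \emph{ISS with respect to small inputs} if there are $\bar u>0$, $\beta\in\KL$ and $\gamma\in\Kinf$ such that
\begin{equation}\label{eq:ISS}
\|x(t)\|_X\le\beta(\|x(0)\|_X,t)+\gamma(\|u\|_\infty),\qquad t\ge0,
\end{equation}
whenever $\|u\|_\infty<\bar u$. It is \emph{ISS} if one can take $\bar u=\infty$.
\end{definition}

\begin{definition}
System \eqref{eq:sys} is \emph{iISS} if there are $\psi\in\Kinf$, $\beta\in\KL$ and $\gamma\in\K$ such that all solutions satisfy
\[
\psi(\|x(t)\|_X)\le\beta(\|x(0)\|_X,t)+\int_0^t\gamma(\|u(\tau)\|_U)\,d\tau,\qquad t\ge0 .
\]
It is \emph{strongly iISS} if it is both iISS and ISS with respect to small inputs.
\end{definition}

\begin{definition}
A continuous function $V:X\to\R_+$ is an \emph{iISS Lyapunov function with gain} $\gamma\in\K$ if there are $\psi_1,\psi_2\in\Kinf$ and $\alpha\in\PD$ such that $\psi_1(\|x\|_X)\le V(x)\le\psi_2(\|x\|_X)$ on $X$ and, along all solutions,
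\[
D^+V(x(t))\le-\alpha(\|x(t)\|_X)+\gamma(\|u(t)\|_U).
\]
\end{definition}

\begin{proposition}[\cite{ASW00,MiI16}]\label{prop:direct}
A system \eqref{eq:sys} which has an iISS Lyapunov function is iISS.
\end{proposition}

Uniqueness plays no role here. The proposition rests on a scalar fact from the same papers: for each $\alpha\in\PD$ there is $\beta\in\KL$ such that continuous functions $y,\mu\ge0$ with $D^+y\le-\alpha(y)+\mu$ satisfy $y(t)\le\beta(y(0),t)+2\int_0^t\mu$.

Next we describe what is known about the subsystems. We call $\sigma:\R^n_+\to\R_+$ a \emph{coupling} if it is continuous and nondecreasing, $\sigma(0)=0$, and
\begin{equation}\label{eq:subadd}
\sigma(s)\le\sigma(s_J)+\sigma(s_{J^c})\qquad\text{for all $s$ and $J$.}
\end{equation}
Sums and maxima of continuous nondecreasing functions of single coordinates, vanishing at zero, are couplings.

\begin{assumption}\label{ass:diss}
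There are continuous functions $V_i:X_i\to\R_+$ and $\psi_{i1},\psi_{i2}\in\Kinf$ with $\psi_{i1}(\|x_i\|_{X_i})\le V_i(x_i)\le\psi_{i2}(\|x_i\|_{X_i})$. Along every solution the functions $v_i(t)=V_i(x_i(t))$ satisfy
\begin{equation}\label{eq:diss}
D^+v_i\le-\alpha_i(v_i)+\sigma_i(v)+\kappa(\|u(t)\|_U),\qquad i=1,\dots,n,
\end{equation}
where $\alpha_i\in\PD$, $\kappa\in\Kinf$, and the $\sigma_i$ are couplings.
\end{assumption}

Both assumptions are in force from now on. Inequalities written in terms of the norms $\|x_j\|_{X_j}$ and individual input gains, as in \cite{MiI15}, take the form \eqref{eq:diss} after composing with the $\psi_{jk}^{-1}$ and choosing a common majorant $\kappa$. For any data $(\alpha_i,\sigma_i,\kappa)$ the assumptions are satisfied, with $V_i=|y_i|$, by the \emph{comparison system}
\begin{equation}\label{eq:comp}
\dot y_i=-\alpha_i(|y_i|)\operatorname{sgn}y_i+\sigma_i(|y_1|,\dots,|y_n|)+\kappa(|u|),\qquad y_i,u\in\R .
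\end{equation}

Our small-gain condition is that, for some $\eta\in\K$,
\begin{equation}\label{eq:SG}
\Delta(s):=\max_i\{\alpha_i(s_i)-\sigma_i(s)\}\ge\eta(|s|),\qquad s\in\R^n_+ .
\end{equation}
By Proposition~\ref{prop:minor}, this is the same as $\inf_{|s|\ge r}\Delta(s)>0$ for all $r>0$. With $\eta\in\Kinf$ it is a dissipative version of the uniform small-gain condition of \cite{MKG21}. Here $\eta$ may be bounded.

To include arbitrary decay rates, we carry out the constructions under the following hypothesis. For uniformly continuous rates, \eqref{eq:SG} is the special case $\omega_1=\dots=\omega_n=0$.

\begin{assumption}\label{ass:sg}
There are $\eta\in\K$ and $\omega_i\in\Kinf\cup\{0\}$ such that
\begin{equation}\label{eq:SGw}
\max_i\{\alpha_i(s_i)-\omega_i(s_i)-\sigma_i(s)\}\ge\eta(|s|),\qquad s\in\R^n_+,
\end{equation}
and $\alpha_i$ is uniformly continuous for every $i$ with $\omega_i=0$.
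\end{assumption}

\section{ISS with respect to small inputs: an auxiliary equation}\label{sec:small}

In this section we bound the solutions of the network by those of a finite-dimensional equation. The first step makes all decay rates monotone and uniformly continuous.

\begin{lemma}\label{lem:normal}
Suppose that Assumption~\ref{ass:sg} holds. Then there are $\varphi_i\in\Kinf$, couplings $b_i$, nondecreasing uniformly continuous $a_i:\R_+\to\R_+$ with $a_i(0)=0$, and a continuous strictly increasing $\chi:\R\to\R$ with $\chi(r)=r$ for $r\le0$, which have the following properties. With $\nu(z):=\max_i\varphi_i^{-1}(z_i)$,
\begin{equation}\label{eq:SGz}
\max_i\{a_i(z_i)-b_i(z)\}\ge\eta(\nu(z)),\qquad z\in\R^n_+ .
\end{equation}
Along every solution, the functions $z_i=\varphi_i(v_i)$ satisfy, for every $d\ge0$,
\begin{equation}\label{eq:dissz}
D^+z_i\le\chi\big(b_i(z)-a_i(z_i)+d\big)+\chi\big((\kappa(\|u(t)\|_U)-d)^+\big).
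\end{equation}
If all $\omega_i$ vanish, one can take $\varphi_i=\id$ and $\chi=\id$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:SGw} on the $i$-th coordinate axis gives $\alpha_i-\omega_i\ge\eta$. Define
\[
\hat\alpha_i(r)=\inf_{r'\ge r}\{\alpha_i(r')-\omega_i(r')\}.
\]
This function is nondecreasing and vanishes at zero. Its increment over an interval is at most the oscillation of $\alpha_i-\omega_i$ on that interval. Hence it is continuous, and it is uniformly continuous if $\omega_i=0$.

Given $s$ and $\varepsilon>0$, choose $s'\ge s$ with $(\alpha_i-\omega_i)(s_i')\le\hat\alpha_i(s_i)+\varepsilon$ for all $i$. Using \eqref{eq:SGw} at $s'$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:SGhat}
\max_i\{\hat\alpha_i(s_i)-\sigma_i(s)\}\ge\eta(|s|).
\end{equation}

Let $I=\{i:\omega_i\ne0\}$. For $i\notin I$ put $g_i=1$. For $i\in I$ and each integer $k\ge1$, choose $\theta_k\in(0,1]$ so that $\hat\alpha_i$ increases by at most $1/k$ on subintervals of $[0,k+1]$ of length at most $\theta_k$. Then choose a continuous nondecreasing $g_i\ge1$ with $g_i(k-1)\ge1/\theta_k$ for all $k$. For every $i$ set
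\[
\varphi_i(r)=\int_0^rg_i(\xi)\,d\xi,\qquad a_i=\hat\alpha_i\circ\varphi_i^{-1},\qquad
b_i(z)=\sigma_i\big(\varphi_1^{-1}(z_1),\dots,\varphi_n^{-1}(z_n)\big).
\]
If $i\in I$ and $k-1\le\varphi_i^{-1}(r)<k$, then $\varphi_i^{-1}(r+1)-\varphi_i^{-1}(r)\le\theta_k$, and so $a_i(r+1)-a_i(r)\le1/k$. Thus the unit increments of the continuous nondecreasing function $a_i$ tend to zero, and $a_i$ is uniformly continuous. The $b_i$ are couplings, and \eqref{eq:SGz} is \eqref{eq:SGhat}.

Finally, for $r>0$ let $\chi(r)=r\max\{1,\max_{i\in I}g_i(\omega_i^{-1}(2r))\}$. We have
\begin{equation}\label{eq:chi}
g_i(\xi)\big(r-\tfrac12\omega_i(\xi)\big)\le\chi(r),\qquad r\in\R,\ \xi\ge0 .
\end{equation}
For $r\le0$ this follows from $g_i\ge1$, and for $i\notin I$ it is clear. In the remaining case the left-hand side is positive only if $\xi<\omega_i^{-1}(2r)$, and then it is at most $rg_i(\omega_i^{-1}(2r))$. By \eqref{eq:diss},
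\[
D^+z_i\le g_i(v_i)\Big(b_i(z)-a_i(z_i)+d+(\kappa(\|u(t)\|_U)-d)^+-\omega_i(v_i)\Big).
\]
Two applications of \eqref{eq:chi} give \eqref{eq:dissz}.
\end{proof}

We keep the notation of Lemma~\ref{lem:normal} until the end of Section~\ref{sec:lyap}. Note that $|v|=\nu(z)$. Put
\[
\bar a=\max_ia_i,\qquad m(\delta)=\max_i\sup_{r\ge0}\{a_i(r+\delta)-a_i(r)\},\qquad \epsilon(\delta)=m(3\delta)+2\delta .
\]
The function $\epsilon$ is increasing, and $\epsilon(\delta)\to0$ as $\delta\to0$ by uniform continuity. For $R,d\ge0$ and $\delta>0$ consider
\begin{equation}\label{eq:aux}
\dot w_i=\chi\big(b_i(w+\delta\one)-a_i(w_i)+d\big)+\delta,\qquad w(0)=R\one .
\end{equation}
The right-hand side is continuous, and its $i$-th component is positive where $w_i=0$. Hence \eqref{eq:aux} has noncontinuable solutions with values in $\R^n_+$. The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:aux}
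Suppose that $d+\epsilon(\delta)<\eta(\infty)$. Then every solution of \eqref{eq:aux} exists on $\R_+$, is bounded, and satisfies
\begin{align}
\eta(\nu(w(t)))&\le\max\{d,\bar a(R)\}+\epsilon(\delta)&&\text{for all }t\ge0,\label{eq:all}\\
\eta(\nu(w(t)))&\le d+\epsilon(\delta)&&\text{for all sufficiently large }t.\label{eq:late}
\end{align}
\end{lemma}

\begin{proof}
Let $[0,T)$ be the interval of existence. As in trajectory-based small-gain proofs \cite{JTP94,DRW07}, we test the small-gain condition on running maxima. For $t_0\le t<T$ let $S=S(t_0,t)$ be the vector with components $S_i=\max_{[t_0,t]}w_i$. Call $i$ \emph{sustained} on $[t_0,t]$ if some $\tau\in[t_0,t]$ satisfies
\[
w_i(\tau)\ge S_i-2\delta,\qquad \dot w_i(\tau)\ge-\delta .
\]
At such a time the argument of $\chi$ in \eqref{eq:aux} is at least $-2\delta$, and $a_i(S_i+\delta)\le a_i(w_i(\tau))+m(3\delta)$. Therefore every sustained index satisfies
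\begin{equation}\label{eq:sust}
a_i(S_i+\delta)-b_i(S+\delta\one)\le d+\epsilon(\delta).
\end{equation}
If $S_i>w_i(t_0)$, then $i$ is sustained, since $\dot w_i\ge0$ at a point where the maximum is attained.

First take $t_0=0$. For each $i$, either \eqref{eq:sust} holds, or $S_i=R$ and $a_i(S_i+\delta)\le\bar a(R)+\epsilon(\delta)$. Inequality \eqref{eq:SGz} at the point $S+\delta\one\ge w(t)$ gives \eqref{eq:all}. Since $\eta$ may be bounded, this does not yet bound $w$.

Next suppose that $T<\infty$. The set $J$ of indices of unbounded components is then nonempty. By \eqref{eq:subadd} there is $B\ge0$ such that
\[
b_i(w+\delta\one)+d\le b_i\big((w+\delta\one)_J\big)+B\qquad\text{on }[0,T),\quad i=1,\dots,n .
\]
Choose $t_0<T$ with
\begin{equation}\label{eq:short}
(\chi(B)+\delta)(T-t_0)<\delta .
\end{equation}
Then choose $t\in(t_0,T)$ so close to $T$ that $S_i>w_i(t_0)+\delta$ for all $i\in J$, and that $s:=(S+\delta\one)_J$ satisfies $\eta(\nu(s))>\epsilon(\delta)$. By \eqref{eq:SGz}, some $i$ satisfies $a_i(s_i)-b_i(s)>\epsilon(\delta)$, and $i\in J$ because $a_i(0)=0$. At any time in $[t_0,t]$ at which $w_i\ge S_i-\delta$ we have
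\[
a_i(w_i)\ge a_i(s_i)-m(2\delta)\ge b_i(s)\ge b_i\big((w+\delta\one)_J\big),
\]
and hence $\dot w_i\le\chi(B)+\delta$. But $w_i$ rises from $S_i-\delta$ to $S_i$ within $[t_0,t]$, which contradicts \eqref{eq:short}. Thus $T=\infty$.

Finally, let $J$ again be the set, possibly empty, of indices of unbounded components. For $i\notin J$ put $L_i=\limsup_{t\to\infty}w_i(t)$. Choose $t_0$ so that $w_i\le L_i+\delta$ on $[t_0,\infty)$ for all $i\notin J$. We claim that all indices are sustained on $[t_0,t]$ when $t$ is large.

For $i\in J$ this holds because eventually $S_i>w_i(t_0)$. For $i\notin J$ choose $t_2>t_0+2$ with $w_i(t_2)>L_i-\delta$. Let $t_1\ge t_0$ be minimal such that $w_i\ge L_i-\delta$ on $[t_1,t_2]$. Either $t_1=t_0$ or $w_i(t_1)=L_i-\delta$, and in both cases the mean slope of $w_i$ on $[t_1,t_2]$ is at least $-\delta$. Since $S_i\le L_i+\delta$, the mean value theorem shows that $i$ is sustained for all $t\ge t_2$.

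Now \eqref{eq:sust} and \eqref{eq:SGz} give \eqref{eq:late}. As $d+\epsilon(\delta)<\eta(\infty)$, the solution is bounded.
\end{proof}

Because of the shift by $\delta\one$ in \eqref{eq:aux}, a solution $w$ attracts a layer of thickness $\delta$ above it.

\begin{lemma}\label{lem:layer}
Let $w$ be as in Lemma~\ref{lem:aux}, and let $\tau,\theta,\mu,T\ge0$ with $\theta+\mu T<\delta$. Suppose that a continuous $z:[0,T]\to\R^n_+$ satisfies \eqref{eq:dissz} on $[0,T)$, that the last term of \eqref{eq:dissz} is at most $\mu$ there, and that $z(0)\le w(\tau)+\theta\one$. Then
\[
z(t)\le w(\tau+t)+\big(\theta+(\mu-\delta)t\big)^+\one,\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Put $E(t)=\max_i\{z_i(t)-w_i(\tau+t)\}$ and $Y(t)=(\theta+(\mu-\delta)t)^+\in[0,\delta)$. Suppose that $0\le E(t)\le\delta$. Then $z\le w+\delta\one$, and $z_i\ge w_i$ for every maximizing index $i$. For these indices \eqref{eq:dissz} and \eqref{eq:aux} give $D^+z_i\le\dot w_i-\delta+\mu$. By Proposition~\ref{prop:dini}, $D^+E(t)\le\mu-\delta$.

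Suppose that $E(t_1)>Y(t_1)$, and let $t_0<t_1$ be the last time before $t_1$ at which $E=Y$. On a short interval $[t_0,t]\subset[t_0,t_1]$ we have $0\le E\le\delta$. Therefore $E(t)\le Y(t_0)+(\mu-\delta)(t-t_0)\le Y(t)$, contrary to the choice of $t_0$.
\end{proof}

\begin{theorem}\label{thm:small}
Suppose that Assumption~\ref{ass:sg} holds, and let $0<\bar d<\eta(\infty)$. Then there is $\beta\in\KL$ such that all solutions with $\kappa(\|u\|_\infty)\le\bar d$ satisfy
\begin{equation}\label{eq:gain}
|v(t)|\le\beta(|v(0)|,t)+\eta^{-1}\big(\kappa(\|u\|_\infty)\big),\qquad t\ge0 .
\end{equation}
If $\eta\in\Kinf$, a single $\beta$ serves for all bounded inputs.
\end{theorem}

\begin{proof}
Fix $r\ge0$ and $0\le d<\eta(\infty)$, and consider all solutions with $|v(0)|\le r$ and $\kappa(\|u\|_\infty)\le d$. Put $R=\max_i\varphi_i(r)$ and $A(r)=\bar a(R)$. For small $\delta$ let $w$ solve \eqref{eq:aux}. Lemma~\ref{lem:layer} with $\tau=\theta=\mu=0$ gives $z\le w$. Hence these solutions are bounded and exist on $\R_+$.

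Let $F(r,d,t)$ be the supremum of $|v(t')|$ over these solutions and over $t'\ge t$. It is finite, nondecreasing in $r$ and $d$, and nonincreasing in $t$. Letting $\delta\to0$ in the estimates of Lemma~\ref{lem:aux}, we get
\begin{equation}\label{eq:F}
\eta(F(r,d,0))\le\max\{d,A(r)\},\qquad\lim_{t\to\infty}F(r,d,t)\le\eta^{-1}(d).
\end{equation}
Define $\beta_0(r,t)=\sup_d\,(F(r,d,t)-\eta^{-1}(d))^+$, where $d$ ranges over $[0,\bar d]$, or over $\R_+$ if $\eta\in\Kinf$. By \eqref{eq:F}, values $d\ge A(r)$ contribute zero. Thus for fixed $r$ the supremum is taken over a compact subinterval of $[0,\eta(\infty))$, and it is finite. For small $r$ we have $\beta_0(r,0)\le\eta^{-1}(A(r))$, which tends to zero with $r$.

Divide this compact interval into finitely many pieces on which $\eta^{-1}$ varies by at most $\varepsilon$. Monotonicity in $d$, together with \eqref{eq:F} at the right endpoints, gives $\lim_{t\to\infty}\beta_0(r,t)\le\varepsilon$. Hence this limit is zero, and Proposition~\ref{prop:KL} provides $\beta$.
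\end{proof}

\section{iISS Lyapunov functions: non-separable form}\label{sec:lyap}

We now turn solutions of \eqref{eq:aux} into a Lyapunov function. Take $d=0$ and fix $\bar\delta>0$ with $\epsilon(\bar\delta)<\eta(\infty)$. For $R\ge0$ and $0<\delta\le\bar\delta$ choose a solution $w_{R,\delta}$ of \eqref{eq:aux}, and define
\begin{equation}\label{eq:h}
h_{R,\delta}(z,\tau)=\min\Big\{\delta,\ \inf_{t\ge\tau}\big|(z-w_{R,\delta}(t))^+\big|\Big\},\qquad z\in\R^n_+,\ \tau\ge0 .
\end{equation}
This is the distance, truncated at $\delta$, from $z$ to the set of points lying below the tail of $w_{R,\delta}$. Put
\[
\delta_k=\bar\delta/k,\qquad R_1=1,\qquad R_{k+1}=\sup_{t\ge0}|w_{R_k,\bar\delta}(t)|+2\bar\delta .
\]

\begin{theorem}\label{thm:lyap}
Suppose that Assumption~\ref{ass:sg} holds, and let
\begin{equation}\label{eq:W}
W(z)=\sum_{k=1}^\infty h_{R_k,\bar\delta}(z,0)+\sum_{k=1}^\infty2^{-k}\int_0^\infty e^{-\tau}h_{k,\delta_k}(z,\tau)\,d\tau .
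\end{equation}
Then $W$ is nondecreasing and has Lipschitz constant at most $2$, and
\begin{equation}\label{eq:V}
V(x)=W\big(\varphi_1(V_1(x_1)),\dots,\varphi_n(V_n(x_n))\big)
\end{equation}
is an iISS Lyapunov function for \eqref{eq:sys} with gain $2\chi\circ\kappa$. If all $\omega_i$ vanish, then $V=W(V_1,\dots,V_n)$ and the gain is $2\kappa$.
\end{theorem}

\begin{proof}
Each function \eqref{eq:h} is nondecreasing and $1$-Lipschitz in $z$, and it vanishes at $z=0$. It is continuous in $\tau$, because the tail infimum of a nonnegative continuous function is continuous.

Fix a solution of \eqref{eq:sys}, and write $\mu(t)=\chi(\kappa(\|u(t)\|_U))$ and $h(t)=h_{R,\delta}(z(t),\tau)$. We first show that
\begin{equation}\label{eq:hdot}
D^+h\le\mu-\min\{h,\delta-h\}.
\end{equation}
After a shift of time it suffices to consider $t=0$. If $h(0)=\delta$, then $D^+h(0)\le0$ and we are done. Otherwise take $\bar\mu>\mu(0)$, and $T>0$ so small that $\mu\le\bar\mu$ on $[0,T]$ and $h(0)+\bar\mu T<\delta$. For each $\theta>h(0)$ there is $\tau'\ge\tau$ with $z(0)\le w_{R,\delta}(\tau')+\theta\one$. Applying Lemma~\ref{lem:layer} and letting $\theta\downarrow h(0)$, we get
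\[
h(t)\le\big(h(0)+(\bar\mu-\delta)t\big)^+,\qquad t\in[0,T].
\]
As $\bar\mu\downarrow\mu(0)$, this gives $D^+h(0)\le\mu(0)-\delta$ if $h(0)>0$, and $D^+h(0)\le\mu(0)$ if $h(0)=0$. This proves \eqref{eq:hdot}.

Denote the two sums in \eqref{eq:W} by $W_1$ and $W_2$. The $k$-th term of $W_1$ vanishes for $|z|\le R_k$ and equals $\bar\delta$ for $|z|\ge R_{k+1}-\bar\delta$. The intervals $[R_k,R_{k+1}-\bar\delta]$ are separated by gaps of length $\bar\delta$. Hence, near any point, $W_1$ differs from one of its terms by a constant. It follows that $W_1$ is $1$-Lipschitz and that $D^+W_1(z(t))\le\mu(t)$. Moreover $W_1(z)\ge k\bar\delta$ for $|z|\ge R_{k+1}$, so $W_1$ is radially unbounded.

The function $W_2$ is an average of functions \eqref{eq:h} with respect to a probability measure, so it is $1$-Lipschitz. By \eqref{eq:hdot} and Proposition~\ref{prop:dini}, the difference quotients of all these functions along the solution are locally bounded above by a common constant. Fatou's lemma gives $D^+W_2(z(t))\le\mu(t)-q(z(t))$, where
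\[
q(z)=\sum_{k=1}^\infty2^{-k}\int_0^\infty e^{-\tau}\min\big\{h_{k,\delta_k}(z,\tau),\,\delta_k-h_{k,\delta_k}(z,\tau)\big\}\,d\tau .
\]
The function $q$ is continuous, $0\le q\le W$, and
\begin{equation}\label{eq:Wdot}
D^+W(z(t))\le-q(z(t))+2\mu(t).
\end{equation}

Next let $z\ne0$. Choose $k\ge|z|$ with $\epsilon(\delta_k)<\eta(\nu(z))$. Then $h_{k,\delta_k}(z,0)=0$. If $h_{k,\delta_k}(z,\tau)$ vanished for all $\tau$, there would be times $t_j\to\infty$ with $(z-w_{k,\delta_k}(t_j))^+\to0$, which contradicts \eqref{eq:late}. By continuity, $0<h_{k,\delta_k}(z,\tau)<\delta_k$ for $\tau$ in some interval. Thus $q(z)>0$.

We have shown that $W$ is continuous, positive definite and radially unbounded. It therefore lies between two $\Kinf$-functions of $|z|$. Also $\underline\psi(\|x\|_X)\le|z|\le\overline\psi(\|x\|_X)$ for some $\underline\psi\le\overline\psi$ in $\Kinf$. Hence $V$ has the required bounds, and \eqref{eq:Wdot} gives the dissipation inequality with the $\PD$-function $\alpha(r)=\min\{q(z):\underline\psi(r)\le|z|\le\overline\psi(r)\}$.
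\end{proof}

\begin{remark}
The idea of adding a proper function, which grows only through the input, to a bounded strictly decreasing one is taken from \cite{ASW00}. Lyapunov functions generated by a single trajectory of a monotone system appear in \cite{DIRR15}. Weighted series of localized functions are standard in converse Lyapunov theory; see \cite{BaM26} for a recent use. The additional feature of \eqref{eq:W} is that all layers in $W_1$ have the same thickness, which makes $W$ both proper and globally Lipschitz.
\end{remark}

\section{Interconnections of iISS systems: the small-gain theorem}\label{sec:main}

We can now state the main result. In it, a \emph{network with the given data} is any system \eqref{eq:sys} which satisfies Assumptions~\ref{ass:sol} and~\ref{ass:diss} with these data.

\begin{theorem}\label{thm:main}
Let $\alpha_i\in\PD$, couplings $\sigma_i$ and $\kappa\in\Kinf$ be given.
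\begin{enumerate}
\item\label{it:suff} If Assumption~\ref{ass:sg} holds, then every network with these data is strongly iISS. It satisfies \eqref{eq:gain}, and \eqref{eq:V} is an iISS Lyapunov function for it.
\item\label{it:exact} If all $\alpha_i$ are uniformly continuous, then the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{eq:SG} holds for some $\eta\in\K$;
\item[(b)] every network with these data is strongly iISS;
\item[(c)] the comparison system \eqref{eq:comp} is ISS with respect to small inputs.
\end{enumerate}
The implications {\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(a)} hold without uniform continuity.
\item\label{it:iss} Every network with these data is ISS if and only if \eqref{eq:SG} holds for some $\eta\in\Kinf$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the bounds on the $V_i$, estimate \eqref{eq:gain} implies \eqref{eq:ISS} for the same inputs. Thus Item~\ref{it:suff} follows from Theorems~\ref{thm:small} and~\ref{thm:lyap} and Proposition~\ref{prop:direct}. Taking $\omega_i=0$ gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate.

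Assume (c), with $\bar u$ and $\gamma$ as in \eqref{eq:ISS}. We use the standard invariance argument for cooperative systems, cf.\ \cite{RKW10}, to show that
\begin{equation}\label{eq:nec}
\Delta(s)\ge\kappa\big(\min\{\bar u,\gamma^{-1}(|s|)\}\big),\qquad s\ne0 .
\end{equation}
If this fails at $s$, there is a constant input $u\in(0,\bar u)$ with $\gamma(u)<|s|$ and $\kappa(u)>\Delta(s)$. Let $y$ solve \eqref{eq:comp} with this input and $y(0)=s+\one$. At the first time at which some $y_i$ reached $s_i$, we would have $y\ge s$, and so $\dot y_i\ge\kappa(u)-\Delta(s)>0$. This is impossible. Hence $|y(t)|\ge|s|>\gamma(u)$ for all $t$, which contradicts \eqref{eq:ISS}. This proves \eqref{eq:nec}, and (a) follows from Proposition~\ref{prop:minor}.

Necessity in Item~\ref{it:iss} is \eqref{eq:nec} with $\bar u=\infty$. Conversely, \eqref{eq:SG} with $\eta\in\Kinf$ implies \eqref{eq:SGw} with $\omega_i=\eta/2$ and with $\eta/2$ in place of $\eta$. The last assertion of Theorem~\ref{thm:small} then gives ISS.
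\end{proof}

Item~\ref{it:iss} is a variant of known ISS results \cite{DRW10,DaM13,MKG21}. We include it because it shows that, for uniformly continuous rates, ISS and strong iISS differ only in whether $\eta$ can be chosen unbounded.

\begin{remark}\label{rem:threshold}
Under the equivalent conditions of Item~\ref{it:exact}, the input threshold is exactly
\[
d^*=\liminf_{|s|\to\infty}\Delta(s).
\]
Indeed, Proposition~\ref{prop:minor} yields $\eta$ with $\eta(\infty)=d^*$, so Theorem~\ref{thm:small} applies to every $\bar d<d^*$. If $u$ is constant and $\kappa(|u|)>d^*$, the proof of \eqref{eq:nec} gives solutions of \eqref{eq:comp} which stay forever above arbitrarily large points $s$.
\end{remark}

For general decay rates, Assumption~\ref{ass:sg} follows from the matrix small-gain condition.

\begin{corollary}\label{cor:matrix}
Let $\alpha_i\in\K$. Suppose that there is $\rho\in\Kinf$ such that
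\begin{equation}\label{eq:matrix}
\text{for every }s\in\R^n_+\setminus\{0\}\text{ some $i$ satisfies }(\id+\rho)(\sigma_i(s))<\alpha_i(s_i).
\end{equation}
Then Assumption~\ref{ass:sg} holds, so that \eqref{eq:sys} is strongly iISS and has the Lyapunov function \eqref{eq:V}. If all $\alpha_i\in\Kinf$, then \eqref{eq:SG} holds with some $\eta\in\Kinf$, and \eqref{eq:sys} is ISS.
\end{corollary}

\begin{proof}
Let $\xi=\id-(\id+\rho)^{-1}=\rho\circ(\id+\rho)^{-1}\in\Kinf$. The index in \eqref{eq:matrix} satisfies $s_i>0$ and $\alpha_i(s_i)-\sigma_i(s)>\xi(\alpha_i(s_i))$. If $\alpha_i$ is unbounded, put $\omega_i=\frac12\xi\circ\alpha_i$. Otherwise $\alpha_i$ is uniformly continuous, and we put $\omega_i=0$. Denote the left-hand side of \eqref{eq:SGw} by $\Delta_\omega(s)$.

Let $r>0$, and let $s^k$ be any sequence in $\R^n_+$ with $|s^k|\ge r$. Along a subsequence, $s^k\to s^*\in[0,\infty]^n$. Put $J=\{i:s^*_i>0\}\ne\emptyset$, and apply \eqref{eq:matrix} to $s^k_J$. Along a further subsequence the resulting index $i\in J$ does not depend on $k$, and \eqref{eq:subadd} gives
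\begin{equation}\label{eq:seq}
\Delta_\omega(s^k)\ge\tfrac12\xi(\alpha_i(s^k_i))-\sigma_i(s^k_{J^c}).
\end{equation}
The last term tends to zero, so the right-hand side has a positive lower limit. Applying this to a minimizing sequence, we see that $g(r):=\inf_{|s|\ge r}\Delta_\omega(s)>0$. Proposition~\ref{prop:minor} now gives \eqref{eq:SGw}.

If all $\alpha_i$ are unbounded and $|s^k|\to\infty$, repeat the argument with $J=\{i:s^*_i=\infty\}$. The last term in \eqref{eq:seq} stays bounded, and the right-hand side tends to infinity. Thus $g(\infty)=\infty$, and we can take $\eta\in\Kinf$.
\end{proof}

\begin{remark}
In our notation, the small-gain condition of \cite{MiI15} for $n=2$ reads
\[
\alpha_1^\ominus\circ c\sigma_{12}\circ\alpha_2^\ominus\circ c\sigma_{21}\le\id,\qquad c>1,
\]
with all four functions in $\K$. It implies \eqref{eq:matrix} with $\rho=(c'-1)\,\id$ for any $c'\in(1,c)$. Indeed, a point violating \eqref{eq:matrix} would satisfy $s_1,s_2>0$, $s_2\le\alpha_2^\ominus(c\sigma_{21}(s_1))$ and $s_1<\alpha_1^\ominus(c\sigma_{12}(s_2))\le s_1$. Thus even for two subsystems Corollary~\ref{cor:matrix} removes the growth hypothesis of \cite{MiI15}, weakens the margin, and strengthens the conclusion.

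Condition \eqref{eq:SG} is weaker still. For $\alpha_1=\alpha_2=\id$ and $\sigma_{12}(r)=\sigma_{21}(r)=r^2/(1+r)$ it holds with $\eta(r)=r/(1+r)$, whereas \eqref{eq:matrix} fails far out on the diagonal for every $\rho\in\Kinf$.
\end{remark}

\section{iISS Lyapunov functions: summation form}\label{sec:sum}

When the margin is constant and \eqref{eq:growth} holds, a simpler formula is available. In this section $n\ge2$, $\alpha_i\in\K$, and $\sigma_i(s)=\sum_{j\ne i}\sigma_{ij}(s_j)$ with $\sigma_{ij}\in\K\cup\{0\}$. Under \eqref{eq:growth} the functions $\gamma_{ij}=\sigma_{ij}\circ\alpha_j^\ominus$ are finite, continuous and nondecreasing on $\R_+$. Put $\Gamma_i(y)=\sum_{j\ne i}\gamma_{ij}(y_j)$.

\begin{theorem}\label{thm:sum}
Suppose that \eqref{eq:growth} holds, and that \eqref{eq:matrix} holds with $\rho=(c-1)\,\id$ for some $c>1$. Let $1<c_0<c$. Then there are $\zeta_1,\dots,\zeta_n\in\Kinf$ with
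\begin{equation}\label{eq:path}
c_0\Gamma(\zeta(r))\le\zeta(r),\qquad r\ge0 .
\end{equation}
For any such functions and any $p\ge1$ with $c_0^p>n$, define $\ell_i\in\Kinf$ by
\[
\ell_i(\zeta_i(r))=\zeta_i(r)^{p-1}\prod_{j\ne i}\zeta_j(r)^p .
\]
Then an iISS Lyapunov function for \eqref{eq:sys}, with a decay rate of class $\K$, is given by
\begin{equation}\label{eq:Vsum}
V(x)=\sum_{i=1}^n\int_0^{V_i(x_i)}\ell_i(\alpha_i(s))\,ds .
\end{equation}
\end{theorem}

\begin{proof}
Fix $c_1\in(c_0,c)$. Suppose that $0\ne y\le c_1\Gamma(y)$, and put $s_j=\min\{N,\alpha_j^\ominus(y_j)\}$ with $N>0$. Then $s\ne0$, $\alpha_i(s_i)\le y_i$, and $\sigma_i(s)\to\Gamma_i(y)$ as $N\to\infty$. For large $N$ we get $\alpha_i(s_i)\le c\sigma_i(s)$ for all $i$, a contradiction.

Hence the data $(\id,c_0\Gamma_i)$ satisfy \eqref{eq:matrix} with $\rho=(c_1/c_0-1)\,\id$. By Corollary~\ref{cor:matrix}, $\max_i\{y_i-c_0\Gamma_i(y)\}\ge\hat\eta(|y|)$ for some $\hat\eta\in\Kinf$. Proposition~\ref{prop:path} therefore applies to the functions $c_0\gamma_{ij}+\hat\eta/n$, and it gives \eqref{eq:path}.

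Along a solution put $y_i=\alpha_i(v_i)$, $r_i=\zeta_i^{-1}(y_i)$, $r=\max_ir_i$ and $P_i=\prod_j\zeta_j(r_i)$. Then $\ell_i(y_i)y_i=P_i^p$. Since $y\le\zeta(r)$, we have $\sigma_i(v)=\Gamma_i(y)\le\zeta_i(r)/c_0$. Consequently
\[
\ell_i(y_i)\sigma_i(v)\le\frac1{c_0}P_i^{p-1}\,\zeta_i(r)\prod_{j\ne i}\zeta_j(r_i)\le\frac1{c_0}P_i^{p-1}\max_jP_j .
\]
By H\"older's inequality and $\max_jP_j\le(\sum_jP_j^p)^{1/p}$,
\[
\sum_i\ell_i(y_i)\sigma_i(v)\le\frac{n^{1/p}}{c_0}\sum_iP_i^p .
\]
Let $2\varepsilon=1-n^{1/p}/c_0>0$ and $k=\kappa(\|u(t)\|_U)$. Distinguishing the cases $k\le\varepsilon y_i$ and $k>\varepsilon y_i$, we get $\ell_i(y_i)k\le\varepsilon P_i^p+k\ell_i(k/\varepsilon)$. Therefore \eqref{eq:diss} yields
\[
D^+V\le-\varepsilon\sum_i\ell_i(\alpha_i(v_i))\,\alpha_i(v_i)+k\sum_i\ell_i(k/\varepsilon).
\]
Since $\ell_i\circ\alpha_i\in\K$, the assertions follow from the bounds on the $V_i$.
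\end{proof}

\begin{remark}
Weights built from powers of products of supply rates go back to \cite{Ito06,ItJ09,IJDR13}. Forming the product along the path $\zeta$ avoids distributing the sums among cycles, and this enlarges the range of the construction. Let $n=3$, $a(r)=r/(1+r)$, and
\[
\alpha_i=\sigma_{21}=\sigma_{31}=a,\qquad\sigma_{12}=\frac{0.9\,a}{1+a},\qquad\sigma_{13}=\frac{0.9\,a^2}{1+a},\qquad\sigma_{23}=\sigma_{32}=0 .
\]
The functions $y/(1+y)$ and $y^2/(1+y)$ are increasing and add up to $y$, so Theorem~\ref{thm:sum} applies whenever $0.9c^2<1$. Suppose instead that $\sigma_{12}+\sigma_{13}$ is bounded by $\max\{\sigma_{12}/\theta,\sigma_{13}/(1-\theta)\}$ with a constant $\theta$. Then the two cycle conditions require $\theta\ge0.9$ and $1-\theta\ge0.45$, which is impossible. For networks of ISS systems, a different sum-type construction based on gain functions was given in \cite{RuI15}.
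\end{remark}

\section{Examples}\label{sec:examples}

The first example applies Theorem~\ref{thm:main} to dissipation inequalities which no separable construction can handle. The second shows that uniform continuity cannot be omitted from Item~\ref{it:exact}.

\subsection{Example 1}

Let $n\ge3$ and $M>\pi(n-1)$. For $(l,t)\in(0,\pi)\times(0,\infty)$ consider the ring
\begin{equation}\label{eq:ring}
\left\{
\begin{aligned}
\frac{\partial x_1}{\partial t}&=\frac{\partial^2x_1}{\partial l^2}+\frac{x_n}{\sqrt{1+Mx_n^2}}+u,\\
\frac{\partial x_i}{\partial t}&=\frac{\partial^2x_i}{\partial l^2}+x_i(x_{i-1}+u),\qquad i=2,\dots,n,
\end{aligned}
\right.
\end{equation}
with $x_i(0,t)=x_i(\pi,t)=0$ for all $i$. We take $X_i=U=H^1_0(0,\pi)$ with the norm $\|x'\|$, where $\|\cdot\|$ is the norm of $L_2(0,\pi)$. The nonlinearities are Lipschitz continuous on bounded sets, so Assumption~\ref{ass:sol} holds.

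Put $Z_i=\|x_i'\|^2$, and let $F_i$ be the right-hand side of the $i$-th equation without the diffusion term. Mild solutions belong to $H^1(0,T;L_2)\cap L_2(0,T;H^2)$ on compact intervals of existence. By Proposition~\ref{prop:sob}, for almost all $t$,
\begin{equation}\label{eq:energy}
\dot Z_i=-2\|x_i''\|^2-2\int_0^\pi x_i''F_i\,dl\le-Z_i+\|F_i\|^2 .
\end{equation}
The last expression is continuous in $t$, so it bounds $D^+Z_i$ at every time. Below we use $\kappa(r)=2r+4r^2$.

\subsubsection{The saturated subsystem is ISS}
Jensen's inequality and $\|x_n\|^2\le Z_n$ give
\[
\int_0^\pi\frac{x_n^2}{1+Mx_n^2}\,dl\le\frac{Z_n}{1+MZ_n/\pi}\le1 .
\]
Hence $V_1=Z_1$ satisfies
\begin{equation}\label{eq:ex1}
D^+V_1\le-Z_1+\frac{Z_n}{1+MZ_n/\pi}+\kappa(\|u\|_U).
\end{equation}

\subsubsection{The bilinear subsystems are iISS}
Let $i\ge2$. Since $(a+b)^2\le\frac54(a^2+4b^2)$ and $5\pi<16$, Proposition~\ref{prop:sob} yields
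\[
\|F_i\|^2\le\frac\pi4Z_i\big(\sqrt{Z_{i-1}}+\|u\|_U\big)^2\le Z_i\big(Z_{i-1}+4\|u\|_U^2\big).
\]
Following \cite{Son98,MiI15}, we take $V_i=\ln(1+Z_i)$ and obtain
\begin{equation}\label{eq:ex2}
D^+V_i\le-\frac{Z_i}{1+Z_i}+Z_{i-1}+\kappa(\|u\|_U).
\end{equation}

\subsubsection{The ring is strongly iISS}
Substituting $Z_1=V_1$ and $Z_i=e^{V_i}-1$ for $i\ge2$ brings \eqref{eq:ex1}--\eqref{eq:ex2} to the form \eqref{eq:diss}. The rates $\alpha_1(r)=r$ and $\alpha_i(r)=1-e^{-r}$ are uniformly continuous.

Suppose that \eqref{eq:SG} fails for every $\eta\in\K$. Then there are points $s^k$, bounded away from zero, with $\limsup\Delta(s^k)\le0$. A limit point of the corresponding vectors $Z^k$ is a nonzero $Z\in[0,\infty]^n$ with
\[
Z_1\le\frac{Z_n}{1+MZ_n/\pi},\qquad\frac{Z_i}{1+Z_i}\le Z_{i-1},\quad i=2,\dots,n,
\]
where the fractions are extended continuously to $\infty$. If one component vanished, all would. So the numbers $1/Z_i$ are finite, and
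\[
\frac1{Z_n}+\frac M\pi\le\frac1{Z_1}\le\frac1{Z_2}+1\le\dots\le\frac1{Z_n}+n-1 .
\]
This contradicts $M>\pi(n-1)$. By Theorem~\ref{thm:main}, the ring \eqref{eq:ring} is strongly iISS, and $W(V_1,\dots,V_n)$ is an iISS Lyapunov function with gain $2\kappa$.

\subsubsection{No separable function certifies this}
There is no constant margin, since $\sigma_i(r\one)/\alpha_i(r)\to1$ as $r\to0$ for every $i$. Condition \eqref{eq:growth} fails at $j=2$.

Moreover, consider the comparison system of \eqref{eq:ex1}--\eqref{eq:ex2} with $u=0$, and let $\Lambda_i\in\Kinf$. Fix $y_1=2$ and $y_3,\dots,y_n>0$, and let $y_2\to\infty$. Then $\dot y_2\ge1$ and $\dot y_3\to\infty$, while the other velocities do not change. Hence $\max_i\Lambda_i(y_i)$ increases along the solution through $y$ once $y_2$ is large. If the $\Lambda_i$ are continuously differentiable and $y_3$ is chosen with $\Lambda_3'(y_3)>0$, the same is true of $\sum_i\Lambda_i(y_i)$. Thus a Lyapunov function of either form cannot be derived from these dissipation inequalities.

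\subsection{Example 2}

Let $n=2$, $\alpha_1(r)=\alpha_2(r)=r^2$ and $\kappa=\id$. For $k\ge1$ put $l_k=\sqrt{4^k+1}$ and $r_k=\sqrt{4^k+2}$, and let $j(k)\in\{1,2\}$ have the parity of $k$. For $j=1,2$ define a continuous function $g_j$ as follows. It vanishes on $[0,l_j]$. For each $k$ with $j(k)=j$, it is affine on $[l_k,r_k]$ and equals $4^{k+1}$ on $[r_k,l_{k+2}]$. Take $\sigma_1(s)=g_2(s_2)$ and $\sigma_2(s)=g_1(s_1)$. On $\R_+^2$ the comparison system is the locally Lipschitz system
\begin{equation}\label{eq:stair}
\dot y_1=-y_1^2+g_2(y_2)+|u|,\qquad\dot y_2=-y_2^2+g_1(y_1)+|u| .
\end{equation}

\subsubsection{The small-gain condition holds}
If $s_1\le l_1$ and $s_2\le l_2$, then $\Delta(s)=|s|^2$. Otherwise let $k$ be the largest integer with $s_{j(k)}>l_k$. The other coordinate is at most $l_{k+1}$, so $\sigma_{j(k)}(s)\le4^k$ and $\Delta(s)\ge l_k^2-4^k=1$. Thus \eqref{eq:SG} holds with $\eta(r)=r^2/(1+r^2)$.

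\subsubsection{The interconnection is not iISS}
Let $u\equiv3$ and $Q_k=\{y:y_{j(k)}\ge r_k,\ y_{j(k+1)}\ge r_{k+1}\}$. On each face of $Q_k$ the inward velocity is at least $1$, so $Q_k$ is forward invariant. Write $r=r_{k+2}$. As long as $y\in Q_k$ and $y_{j(k)}\le r$, we have
\[
\dot y_{j(k)}\ge1+r^2-y_{j(k)}^2\ge1+r(r-y_{j(k)}).
\]
Hence a solution passes from $Q_k$ into $Q_{k+1}$ in time at most $\ln(1+r_{k+2}^2)/r_{k+2}$. These times are summable, so every solution starting in $Q_1$ escapes in finite time. In particular, \eqref{eq:stair} is not iISS.

\section{Conclusion}\label{sec:conc}

For finite networks with uniformly continuous decay rates, we have shown that the dissipation inequalities guarantee strong iISS exactly when \eqref{eq:SG} holds, and we have identified the input threshold. For arbitrary rates of class $\K$, the matrix small-gain condition is sufficient without growth restrictions. In both cases \eqref{eq:V} is a Lyapunov function. It is defined through solutions of an equation in $\R^n$, and in general it cannot be replaced by a separable function. With a constant margin and \eqref{eq:growth}, the simpler formula \eqref{eq:Vsum} can be used.

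The necessity statements concern the class of all networks with given data; an individual network may be more stable than its dissipation inequalities show. For rates which are not uniformly continuous, \eqref{eq:SG} is necessary and Assumption~\ref{ass:sg} is sufficient, and we do not have an exact condition. We have also not characterized iISS without robustness to small persistent inputs, nor treated infinite networks.

\appendix
\section{Appendix}

\begin{proposition}[Dini derivatives]\label{prop:dini}
If $y$ is continuous on $[a,b]$ and $D^+y\le C$ on $[a,b)$, then $y(b)-y(a)\le C(b-a)$. If $y$ is the maximum of finitely many continuous functions $y_i$, then $D^+y(t)\le\max\{D^+y_i(t):y_i(t)=y(t)\}$.
\end{proposition}

\begin{proof}
The first assertion is the classical monotonicity theorem for Dini derivatives. The second holds because an index which is not maximizing at $t$ is not maximizing near $t$.
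\end{proof}

\begin{proposition}[$\K$-minorant]\label{prop:minor}
If $g:(0,\infty)\to(0,\infty)$ is nondecreasing, then there is $\eta\in\K$ with $\eta\le g$ on $(0,\infty)$ and $\eta(\infty)=g(\infty)$.
\end{proposition}

\begin{proof}
Take $\eta(r)=\frac1{1+r}\int_0^rg(\xi)\,d\xi$, which equals $\frac r{1+r}\int_0^1g(\xi r)\,d\xi$ for $r>0$.
\end{proof}

\begin{proposition}[$\KL$-majorant]\label{prop:KL}
Let $\beta_0:\R_+^2\to\R_+$ be nondecreasing in its first argument and nonincreasing in its second. Suppose that $\beta_0(r,0)\to0$ as $r\to0$, and that $\beta_0(r,t)\to0$ as $t\to\infty$ for each $r$. Then $\beta_0\le\beta$ for some $\beta\in\KL$.
\end{proposition}

\begin{proof}
Take $\beta(r,t)=re^{-t}+\int_1^2\int_0^1\beta_0(\xi r,(t-\tau)^+)\,d\tau\,d\xi$.
\end{proof}

\begin{proposition}[Path of decay]\label{prop:path}
Let $n\ge2$, let $g_{ij}\in\Kinf$ for all $i\ne j$, and put $G_i(y)=\sum_{j\ne i}g_{ij}(y_j)$. If no $y\in\R^n_+\setminus\{0\}$ satisfies $G(y)\ge y$, then there are $\zeta_i\in\Kinf$ with $G_i(\zeta(r))<\zeta_i(r)$ for all $i$ and all $r>0$.
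\end{proposition}

\begin{proof}
This is the irreducible case of \cite[Theorem 5.2]{DRW10}.
\end{proof}

\begin{proposition}[Inequalities on an interval]\label{prop:sob}
Let $\|\cdot\|$ be the norm of $L_2(0,\pi)$. Every $x\in H^1_0(0,\pi)$ satisfies $\|x\|\le\|x'\|$ and $\sup_l|x(l)|^2\le\frac\pi4\|x'\|^2$. If also $x\in H^2(0,\pi)$, then $\|x'\|\le\|x''\|$.
\end{proposition}

\begin{proof}
The first and last inequalities follow from the sine series of $x$. For the second, note that $2|x(l)|\le\int_0^\pi|x'|\le\sqrt\pi\,\|x'\|$.
\end{proof}

\end{document}
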